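\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{ass}[defi]{Assumption}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calp}{\mathcal{P}}

\begin{document}

\begin{center}
{\bf\Large Identifying Local Independence Graphs\\[3mm]
from a Single Cross--Section}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Local independence graphs describe how the intensities of events depend on the
past, and are normally inferred from longitudinal data. We show that for
sparse multi--state Markov processes the distribution at one time point is
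enough. Let each of $n$ components have $m$ states and at most $d$ parents,
where $n\ge 3d+4+\log_m(100n)$. Under a connectivity condition, and for almost
all intensities, this distribution determines the graph, including directions
and cycles, and all transition intensities in units of the elapsed time.
Equilibrium is not assumed, the initial distribution may be unknown within a
parametric family, and only survivors need to be observed. In large systems
without death, a bounded number of hidden components can be recovered as well,
up to a relabelling of their states. The proofs rest on Ax's transcendence
theorem.
\end{abstract}

\section{Introduction}

Event history analysis asks how the occurrence of one kind of event changes the
chances of another. Local independence (Schweder, 1970; Aalen, 1987) expresses
this through intensities, and Didelez (2008) showed how to represent it by a
directed graph in which cycles stand for feedback. For finite Markov processes
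one obtains the models of Didelez (2007), also known as continuous time
Bayesian networks (Nodelman et al., 2002). Didelez (2008) ends with the problem
of finding the graph from data. The usual methods, beginning with Nodelman et
al.\ (2003), require individuals to be followed over time.

Often, however, each individual is seen only once, as in a prevalence survey or
when measuring a cell destroys it. Such a cross--section does not record which
event came first. Its conditional independencies are of little help, because
sampling a process typically destroys the independencies that its graph
suggests (Aalen et al., 2016). Even the whole transition matrix between two
time points need not determine the intensities (Singer and Spilerman, 1976).

Most positive results for a single cross--section concern real--valued
processes in equilibrium. Dettling et al.\ (2023) identify a linear drift on a
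known graph without 2--cycles. Recke and Hansen (2026) obtain generic
identification of a linear drift, up to scale, on connected graphs with
non--Gaussian noise. Schwank and Drton (2026) treat nonlinear drifts on a known
acyclic graph. These results use a stationarity equation that is linear in the
unknown drift. Away from equilibrium this equation is lost, and richer data are
normally used: marginal distributions at several times (Guan et al., 2024), the
transition matrix (Blevins, 2017, 2025) or, for quantum systems, the evolution
of many initial states (Cedillo Vayson de Pradenne et al., 2026). For a
parametric model of once--only events, Gotovos et al.\ (2021) show that
additional independent components help to order events in cross--sectional
data.

We prove that one distribution at one finite time determines a generic sparse
process. Identification is global, the graph is unknown, and the intensities
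are arbitrary functions of the parents. The number of components required
exceeds a trivial lower bound only by a factor of three in the number of
parents and an additive constant. We then prove that the conclusion survives
marginalisation: hidden confounding processes can be reconstructed from a
cross--section of the observed ones. We know of no earlier result of either
kind for these models.

Section \ref{sec:setup} introduces the processes and the sampling scheme. The
main results are stated in sections \ref{sec:full} and \ref{sec:hidden}, and
their implications for inference in section \ref{sec:inf}. Section
\ref{sec:disc} discusses their scope. The two theorems are proved in the
appendix.

\section{Local independence for multi--state processes}\label{sec:setup}

\subsection{Processes and graphs}

Let $V=\{1,\ldots,n\}$. Component $k$ has state space $S_k=\{0,\ldots,m_k-1\}$,
where $2\le m_k\le m$. We write $S_A=\prod_{k\in A}S_k$, $S=S_V$ and $N=|S|$.
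We consider homogeneous Markov processes $X(t)$ on $S$ in which no two
components jump together, possibly stopped by death. Such a process is a marked
point process whose marks are the transitions of the single components and the
causes of death.

The \emph{local independence graph} has an edge $j\to k$, $j\ne k$, if some
transition intensity of $k$ depends on $x_j$. The intensity of a move of $k$
from $a$ to $b$ can thus be written $q_k(a,b\mid x_{\pa(k)})$.

\begin{defi} \emph{Sparse process.}
Fix $d\ge1$. A process is \emph{sparse} if every component has at most $d$
parents and the death intensity is $\kappa(x)=\sum_l\kappa_l(x_{D_l})$, with at
most $n$ causes $l$, each having a parent set $D_l\subset V$ of size at most
$d$.
\end{defi}

There may be no cause of death at all. The $N\times N$ \emph{intensity matrix}
$Q$ has the transition intensities off the diagonal and row sums $-\kappa(x)$.

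\begin{defi} \emph{Graphical model.}\label{def:model}
A \emph{graphical model} specifies a graph $G$ and sets $D_l$ as above, and for
each component a set of possible transitions that includes those between
neighbouring states, $a\to a\pm1$. Its parameter $\theta$ lists the values
$q_k(a,b\mid x_{\pa(k)})$ for the possible transitions and the values
$\kappa_l(x_{D_l})$. These vary freely in $(0,\infty)$.
\end{defi}

Unrestricted transitions and birth--death components are both covered. `Almost
all' refers to Lebesgue measure on $\theta$. For almost all $\theta$ the local
independence graph of $Q(\theta)$ is $G$.

\subsection{Cross--sections}

If $X(0)$ has distribution $p_0$, a row vector, then the \emph{cross--section}
at time $\tau>0$ is the distribution of $X(\tau)$ among survivors,
\[
\frac{p_0e^{\tau Q}}{p_0e^{\tau Q}\mathbf 1}.
\]
It involves $\tau$ and $Q$ only through $\tau Q$, and is unchanged when a
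constant is added to $\kappa$. If $p_0$ were unrestricted, any cross--section
could be explained by a process that never moves. We therefore limit the
initial distributions that an explanation may use.

\begin{defi} \emph{Admissible family.}
A family $\calp$ of initial distributions is \emph{admissible} if its Zariski
closure has dimension at most $nm^{d+2}$.
\end{defi}

Any single distribution forms an admissible family. So do all product
distributions, and all distributions that factorise according to some directed
acyclic graph (DAG) with at most $d$ parents per node.

\medskip\noindent{\bf Example.} \emph{Symptom survey.}
In a hypothetical study, people are asked once, ten years after a diagnosis,
which of $n$ recurring symptoms they currently have. The symptoms start
independently with unknown prevalences, affect each other's onset and
remission, and each affect mortality. With two symptoms the survey cannot
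reveal the dynamics. The graph $1\to2$ already has six transition intensities,
while the cross--section has three degrees of freedom.

\section{Identification from a cross--section}

\subsection{Fully observed processes}\label{sec:full}

Some connectivity is needed, since one prevalence cannot determine the two
intensities of an isolated binary component.

\begin{ass} \emph{Connectivity.}\label{ass:conn}
At least one of the following holds.
\begin{itemize}
\item[(i)] $G$ has a \emph{root}, that is, a node with a directed path to every
other node.
\item[(ii)] $G$ is connected when directions are ignored, and every component is
a parent of some cause of death.
\end{itemize}
\end{ass}

\begin{theo} \emph{Identification from one cross--section.}\label{th:full}
Consider a graphical model that satisfies Assumption \ref{ass:conn} and
\begin{equation}\label{size}
N\ \ge\ 100\,n\,m^{3d+4}.
\end{equation}
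Fix $\tau>0$, a distribution $p_0$ and an admissible family $\calp$. For almost
all $\theta$ the following holds. If a sparse process on $S$, with intensity
matrix $Q'$ and initial distribution $p_0'\in\calp$, has at some time $\tau'$
the same cross--section as $(p_0,Q(\theta))$ at time $\tau$, then
\[
\tau'Q'=\tau Q(\theta)+\beta I\quad\text{for some }\beta\in\mathbb R,
\qquad\text{and}\qquad p_0'=p_0 .
\]
In particular, its local independence graph is $G$.
\end{theo}

The proof is given in Appendix \ref{app:full}. The competing process need not
be generic or connected, and may have any set of possible transitions. Besides
the transition intensities, the theorem recovers the death intensity up to an
additive constant, although no death is observed.

If all components have $m$ states, (\ref{size}) reads
$n\ge 3d+4+\log_m(100n)$. With $d$ parents per component and unrestricted
transitions there are $nm^{d+1}(m-1)$ transition intensities. Counting
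dimensions therefore shows that $n\ge d+1+\log_m n$ is necessary, even when $G$
and $p_0$ are known.

The idea of the proof is as follows. The cross--section is a combination of the
exponentials of $N$ eigenvalues. As functions of $\theta$, far more of these
exponentials are algebraically independent than a competing model has
parameters. We use this to show that $QQ'-Q'Q$ has small rank. Sparsity then
forces it to vanish, and a generic $Q$ commutes with no other intensity matrix
of this kind, apart from the obvious ones.

\medskip\noindent{\bf Example ctd.} \emph{Symptom survey.}
Suppose that the graph is connected and each symptom has at most two parents.
Then Assumption \ref{ass:conn}(ii) holds, and (\ref{size}) holds for $n\ge22$.
For almost all intensities, the distribution of the answers determines which
symptoms affect which, all onset and remission rates, the excess mortality due
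to each symptom, and the prevalences at diagnosis.

\subsection{Hidden processes}\label{sec:hidden}

Now split $V$ into observed components $O$ and hidden components $H$. Only the
margin of the cross--section on $O$ is available. A competing process has the
same observed components but hidden components of its own. An admissible family
is fixed for each of its possible state spaces.

\begin{theo} \emph{Identification with hidden processes.}\label{th:hidden}
For all $d,m,\ell$ there is an $n_0$ such that the following holds for
$n\ge n_0$. Consider a graphical model without death in which
\begin{itemize}
\item[(i)] every component has at most $d$ parents and at most $d$ children;
\item[(ii)] the subgraph induced on $O$ is strongly connected;
\item[(iii)] $|H|\le\ell$, and every hidden component has an observed child.
\end{itemize}
Fix $\tau>0$ and $p_0$. Almost all $\theta$ have the following property. Let
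$Q'$ be the intensity matrix of a process without death that satisfies (i), has
at most $|S_H|$ joint hidden states, and has its initial distribution in the
admissible family. If its cross--section on $O$ at some time $\tau'$ equals that
of $(p_0,Q(\theta))$ at time $\tau$, then there is a bijection $\sigma$ from its
joint hidden states to $S_H$ such that
\[
\tau'Q'\big((x,\eta),(y,\zeta)\big)
=\tau Q(\theta)\big((x,\sigma\eta),(y,\sigma\zeta)\big)
\]
for all $x,y\in S_O$ and all hidden states $\eta,\zeta$.
\end{theo}

The proof is given in Appendix \ref{app:hidden}. Thus the true dynamics are the
only sparse explanation with the least number of hidden states. The hidden
components may be exogenous or take part in feedback, and we need not know
which observed components they affect.

\medskip\noindent{\bf Example ctd.} \emph{Symptom survey.}
Suppose that nobody dies, but an unrecorded inflammatory process drives two of
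the symptoms. Marginalising over it typically makes them locally dependent
without either affecting the other. Under the conditions of Theorem
\ref{th:hidden}, the survey distinguishes this from a direct effect. It also
determines the rates at which the inflammation flares up and subsides.

\subsection{Implications for inference}\label{sec:inf}

Taking $Q'=0$ in Theorem \ref{th:full} shows that almost every cross--section
lies outside any given admissible family. In particular it fits no DAG model
with at most $d$ parents per node. The dynamic model, in contrast, can be
estimated.

\begin{coro} \emph{Consistent selection of the graph.}\label{cor}
In Theorem \ref{th:full}, take $\tau=1$, let $\calp$ be compact and
semialgebraic with $p_0\in\calp$, and let an upper bound on the intensities be
given. From $r$ independent survivors, choose the sparse process within these
constraints whose cross--section is closest to the empirical distribution. Draw
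$j\to k$ if changing $x_j$ can change an estimated intensity of $k$ by more than
$1/\log r$. For almost all $\theta$ within the bound, the resulting graph almost
surely equals $G$ for all large $r$.
\end{coro}

\begin{proof}
The candidates form finitely many compact semialgebraic sets, on which the
cross--section is analytic. By Theorem \ref{th:full}, the error $\epsilon$ in
the transition intensities vanishes wherever the error $\delta$ in the
cross--section does. The {\L}ojasiewicz inequality (Bierstone and Milman, 1988,
Theorem 6.4) gives $\epsilon\le C\delta^{\gamma}$ for some $C,\gamma>0$. For the
estimator, $\delta=O(\sqrt{\log r/r})$ almost surely.
\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

For the processes considered here, the direction of influence, feedback, hidden
confounding and selection by death all leave identifiable traces in data that
record no times. When the intensities have a causal interpretation, the effects
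of modifying them are identified accordingly.

The results concern identification. The constants in the proof of Corollary
\ref{cor} depend on $n$ and $\theta$, and we give neither a polynomial bound on
the sample size nor an efficient algorithm. Homogeneity and the Markov property
are used throughout.

Three cases are not covered. The first is that of once--only events, where $Q$
is triangular and its eigenvalues are linear in $\theta$. The second is exact
equilibrium, where the exponentials disappear. The third is that of graphs with
neither a root nor the mortality required in Assumption \ref{ass:conn}(ii).
There, marginal independencies can create too many linear relations among the
eigenvalues for our argument.

\appendix
\section{Appendix}

We absorb $\tau$ and $\tau'$ into the intensities. Distributions are row
vectors. A function on $S$ is regarded as a column vector or as a diagonal
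matrix. The matrix $\Pi_A$ maps a distribution to its margin on $A$, so its
columns span the functions of $x_A$. We put $\Pi=\Pi_O$, with $\Pi=I$ for
Theorem \ref{th:full}, and $[A,B]=AB-BA$. The spectral projector of $Q$ for the
eigenvalue $\lambda$ is $P_\lambda$.

As $Q(\theta)$ is linear in $\theta$, we may let $\theta$ be complex. A property
holds \emph{generically} if it holds outside a proper algebraic subset. To prove
a generic lower bound on the rank of a matrix that is polynomial in $\theta$,
one value of $\theta$ suffices, and some intensities may vanish there.

\subsection{Properties of sparse intensity matrices}

A matrix is \emph{$j$--local} if it is a sum of matrices that each act on at
most $j$ coordinates and as the identity on the others. It is a
\emph{single--move} matrix if its $(x,y)$ entry vanishes whenever $x$ and $y$
differ in more than one coordinate. Sparse intensity matrices are
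$(d+1)$--local and single--move. The first lemma adapts the familiar minimum
distance argument for Reed--Muller codes.

\begin{lemm} \emph{Rank of local matrices.}\label{lem:rank}
A non--zero $j$--local matrix $R$ has rank at least $N/m^j$.
\end{lemm}

\begin{proof}
For $s\in\mathbb Z^n$ put $f_s(x)=R(x,x+s)$, or $0$ if $x+s\notin S$. Each $f_s$
is a sum of functions of at most $j$ coordinates. Take the lexicographically
largest $s$ with $f_s\ne0$, and let $Y$ be the support of $f_s$. The submatrix
with rows $Y$ and columns $Y+s$ is triangular with non--zero diagonal, so
$\rk R\ge|Y|$. In the analysis of variance decomposition of $f_s$, take a maximal
set $A$ with a non--zero interaction term. Then $|A|\le j$, and this term
persists whichever value of $x_{V\setminus A}$ is fixed. Hence $|Y|\ge N/|S_A|$.
\end{proof}

The next lemma is an analogue of the absence of local conserved quantities in
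generic quantum systems (cf.\ Cedillo Vayson de Pradenne et al., 2026).

\begin{lemm} \emph{Commuting matrices.}\label{lem:comm}
Let $A\subset V$, $|A|\ge2$, induce a subgraph of $G$ that is connected when
directions are ignored. Let $\tilde Q$ be the principal submatrix of $Q$ obtained
by fixing $x_{V\setminus A}$. Generically, every single--move matrix $D$ on $S_A$
for which $[\tilde Q,D]$ is diagonal has the form $s\tilde Q+\beta I$.
\end{lemm}

\begin{proof}
This is a rank condition, so we may pass to a submodel. Take $A=V$, let $G$ be an
oriented spanning tree, and allow only moves between neighbouring states, with
generic positive intensities and no death.

Take an edge $j\to k$ and fix all other coordinates. Call the resulting set of
states a plane. Two successive moves between distinct states of a plane stay in
it, so the restrictions of $Q$ and $D$ to the plane have a diagonal commutator.
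Write these restrictions in blocks indexed by $x_j$. Denote the diagonal blocks
by $Q_a$ and $D_a$. The other blocks are $q_{ab}I$ for $Q$ and diagonal matrices
$\Delta_{ab}$ for $D$.

Let $|a-b|\ge2$. Block $(a,b)$ of the commutator shows that
$Q_a\Delta_{ab}-\Delta_{ab}Q_b$ is diagonal. Its entries $(i,i+1)$ and $(i+1,i)$
give two linear equations for two consecutive entries of $\Delta_{ab}$. Their
determinant is, up to sign,
\[
Q_a(i,i+1)Q_a(i+1,i)-Q_b(i,i+1)Q_b(i+1,i)\ne0 .
\]
Hence $\Delta_{ab}=0$.

Let $b=a+1$, $U=\Delta_{ab}/q_{ab}$ and $U'=\Delta_{ba}/q_{ba}$. Blocks $(a,b)$
and $(b,a)$ give
\[
D_b-D_a=UQ_b-Q_aU=Q_bU'-U'Q_a .
\]
Since $Q_a(i,i)\ne Q_b(i,i)$, the diagonal entries give $U=U'$. Then $U$ commutes
with the irreducible matrix $Q_a+Q_b$, so $U=sI$. Thus $E=D_a-sQ_a=D_b-sQ_b$ is
well defined. By blocks $(a,a)$ and $(b,b)$, both $[Q_a,E]$ and $[Q_b,E]$ are
diagonal.

Generically this forces $E$ to be scalar. To see it, specialise so that $k$ only
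moves down when $x_j=a$ and only up when $x_j=b$, with distinct diagonal entries
in each of $Q_a,Q_b$. If $E(i,i')\ne0$ with $i'-i>0$ maximal, then entry $(i,i')$
of $[Q_a,E]$ equals $(Q_a(i,i)-Q_a(i',i'))E(i,i')\ne0$. So $E$ is lower
triangular, and likewise upper triangular. The subdiagonal of $[Q_a,E]$ now shows
that $E$ is scalar.

It follows that $D=sQ+\beta I$ on each plane. Two planes that share a coordinate
line have the same $(s,\beta)$. As the tree is connected, all planes have the
same $(s,\beta)$, and every coordinate line lies in a plane.
\end{proof}

\begin{lemm} \emph{Spanning properties.}\label{lem:span}
(a) For every distribution $p_0$, generically $Q$ has $N$ distinct eigenvalues
and $p_0P_\lambda\ne0$ for each of them.
(b) Under the conditions of Theorem \ref{th:hidden}, generically
$(\Pi,Q\Pi,\ldots,Q^L\Pi)$ has rank $N$, where $L=m^{2\ell}$.
\end{lemm}

\begin{proof}
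(a) We need one $Q$ with non--zero discriminant for which
$p_0,p_0Q,\ldots,p_0Q^{N-1}$ are independent. Take independent birth--death
components with positive rates, scaled so that $Q$ has simple spectrum. The right
eigenvectors are products $\bigotimes_k\psi_k$ of eigenvectors of the components.

If $\psi_k$ is not constant, its eigenvalue is non--zero, and every state has a
neighbour at which $\psi_k$ takes a different value. Otherwise $\psi_k$ would
vanish at two consecutive states, and hence everywhere. The rates out of a state
occur only in the eigenvector equation for that state. So every vector near
$\psi_k$ is an eigenvector for some nearby rates. Now $p_0\bigotimes_k\psi_k$ is
a non--zero multilinear form in the non--constant factors, given by a margin of
$p_0$. Successive small perturbations therefore make all $N$ such products
non--zero.

(b) Assign each hidden component to one observed child and keep only these
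edges. This gives disjoint stars with at most $m^{2\ell}$ joint states. Set the
intensities of all other components to zero, so that it suffices to treat the
stars. By the Cayley--Hamilton theorem, the claim can only fail if some left
eigenvector has observed margin zero. Near independent components with simple
spectrum the eigenvectors are products over the stars, so consider one star with
centre $k$.

Start from independent components, with left eigenvectors
$\phi_H\otimes\phi_k$. Add $\epsilon f(x_H)B$ to the intensity matrix $Q_k$ of
$k$, where $B$ is a birth--death intensity matrix. Choose $f$ and $B$ so that all
$\phi_Hf$ and $\phi_kB$ are non--zero. A perturbed eigenvector $\phi$ satisfies
\[
\phi\Pi_k(\lambda I-Q_k)=\epsilon(\phi_Hf)\,\phi_kB+O(\epsilon^2),
\]
so $\phi\Pi_k\ne0$ for small $\epsilon\ne0$.
\end{proof}

\subsection{Properties of the eigenvalues}

Let $\theta^*$ describe independent components without death, in which $k$ only
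moves from $a$ to $a-1$, at rate $\alpha^*_{k,a}$. Put $\alpha^*_{k,0}=0$, and
choose the rates so that the sums $\sum_k\alpha^*_{k,x_k}$ are distinct. Then
$Q(\theta^*)$ is triangular. Near $\theta^*$ the eigenvalues are holomorphic
functions $\lambda_x$, $x\in S$, with
$\lambda_x(\theta^*)=-\sum_k\alpha^*_{k,x_k}$.

The complex parameters with simple spectrum form a connected set. Continuation
along its loops permutes the $\lambda_x$, and these permutations form the
\emph{monodromy group}. A linear submodel through $\theta^*$ yields a subgroup.

\begin{lemm} \emph{Monodromy.}\label{lem:mono}
(a) Let $o$ be a root under Assumption \ref{ass:conn}(i), or any node under (ii).
The monodromy group contains the transposition of $\lambda_x$ and $\lambda_y$
whenever $x$ and $y$ differ only at $o$ and $x_{V\setminus o}\ne0$.
(b) Under the conditions of Theorem \ref{th:hidden}, it contains all
permutations of the $\lambda_x$ with $x_O\ne0$.
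\end{lemm}

\begin{proof}
\emph{A criterion for transpositions.}
Suppose that component $o$ moves from $a$ to $a+1$ at rate $b_a$, and from $a$ to
$a-1$ at rate $\alpha_a$ plus possible terms involving other components. Suppose
also that it adds $\kappa_a$ to the death intensity. Write $x=(a,w)$ with
$a=x_o$. When all $b_a$ vanish, $Q$ is block bidiagonal. Its diagonal blocks are
$B_a-(\alpha_a+\kappa_a)I$ and the blocks below them are $\alpha_{a+1}I+C_{a+1}$,
where $\alpha_0=0$ and the $B_a,C_a$ do not involve the $\alpha$'s or $\kappa$'s
of $o$.

Let $B_a$ have eigenvalues $\nu_{a,w}$ and projectors $P_{a,w}$, so that
$\lambda_{a,w}=\nu_{a,w}-\alpha_a-\kappa_a$. Put
\[
R_{ww'}=\tr\{P_{a+1,w'}(\alpha_{a+1}I+C_{a+1})P_{a,w}\}.
\]
The perturbation formula $\partial\lambda=\tr(P_\lambda\,\partial Q)$ gives, at
$b=0$,
\begin{equation}\label{pole}
\frac{\partial\lambda_{a,w}}{\partial b_a}
=-1+\sum_{w'}\frac{R_{ww'}}{\lambda_{a,w}-\lambda_{a+1,w'}},\qquad
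\frac{\partial\lambda_{a+1,w'}}{\partial b_a}
=-\sum_{w}\frac{R_{ww'}}{\lambda_{a,w}-\lambda_{a+1,w'}} .
\end{equation}
All other eigenvalues have derivative zero. Let $z$ be $\alpha_{a+1}$ or
$\kappa_{a+1}$, and fix the remaining parameters at generic values near
$\theta^*$. Then (\ref{pole}) is rational in $z$. Suppose that, for a given pair
$(w,w')$,
\begin{itemize}
\item[(C1)] for each $w''\ne w'$, the difference $\nu_{a+1,w'}-\nu_{a+1,w''}$
depends on parameters that do not occur in $B_a$;
\item[(C2)] $R_{ww'}\ne0$ at the value $z_0$ where
$\lambda_{a,w}=\lambda_{a+1,w'}$.
\end{itemize}
By (C1), and because $B_a$ has simple spectrum, no other denominator vanishes at
$z_0$. As the other $\alpha$'s are generic, no other eigenvalues coincide there.
By (C2), the derivatives of exactly these two eigenvalues have a pole at $z_0$.
If no small loop near this point exchanged them, they would be holomorphic there
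by Riemann's extension theorem, and so would their derivatives. Hence their
transposition lies in the monodromy group.

\medskip\noindent\emph{Proof of (a).}
Take a spanning tree of $G$, directed away from $o$ in case (i). Use the submodel
in which every node has parameters $\alpha,b,\kappa$ as above, with $\kappa=0$ in
case (i), and each tree edge $j\to k$ adds a free term $f_{jk}(x_j,x_k)$ to the
downward rate of $k$. We prove two statements by induction on the size of a tree
with top node $o$.
\begin{itemize}
\item[(1)] (C1) and (C2) hold for $w=w'\ne0$ with $z=\alpha_{a+1}$, and in case
(ii) also with $z=\kappa_{a+1}$.
\item[(2)] For $x\ne y$, the difference $\lambda_x-\lambda_y$ depends on the
$\alpha$'s of $o$, and in case (ii) also on its $\kappa$'s.
\end{itemize}

For a single node, (1) is vacuous. In general, $B_a$ is the Kronecker sum of the
matrices of the subtrees at the neighbours $k$ of $o$. If $o\to k$, the
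$\alpha$'s of $k$ are shifted by $f_{ok}(a,\cdot)$. If $k\to o$ and $a\ge1$, the
$\kappa$'s of $k$ are shifted by $f_{ko}(\cdot,a)$. The shifts at level $a+1$ do
not occur in $B_a$. So (C1) follows from (2) for the subtrees.

For (C2) in case (ii), set these shifts to zero. Then $R_{ww}=\alpha_{a+1}$,
which equals $\alpha_a+\kappa_a-\kappa_{a+1}$ at $z_0$. This is generically
non--zero for either choice of $z$. In case (i), $C_{a+1}=0$, and at $z_0$
\[
R_{ww}=(\alpha_a+\nu_{a+1,w}-\nu_{a,w})\tr(P_{a+1,w}P_{a,w}).
\]
The trace equals $1$ at $\theta^*$. The first factor is not identically zero, by
(C1) with $w''=0$, because $\nu_{a+1,0}\equiv0$. This proves (1).

If $x_o\ne y_o$, statement (2) is clear at $b=f=0$. If $x_o=y_o$, we may assume
$x=(x_o,w)$ with $w\ne0$. By (1), a derivative of $\lambda_x$ in (\ref{pole}) has
a pole in $z$ which that of $\lambda_y$ lacks. This proves (2) and completes the
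induction. The transpositions given by (1) generate those in (a).

\medskip\noindent\emph{Proof of (b).}
Call $x$ \emph{active} if $x_O\ne0$. First omit the hidden components. Every node
of $O$ is a root, and the transpositions in (a) connect every active state to
$(1,\ldots,1)$. So they generate all permutations of the active states.

Now add the hidden components one at a time, each without parents and with a
single observed child. Let $o$ be the new component and $k$ its child. Then
$C_a=0$, and $B_a$ is the matrix of the previous model with a separate set of
intensities of $k$ for each $a$. In the previous model the inactive eigenvalues
and their right eigenvectors belong to the hidden components alone. They do not
involve the intensities of $k$.

Some active eigenvalue depends on the intensities of $k$, and so does some
difference of two active eigenvalues. By the induction hypothesis and analytic
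continuation, all of them do. Hence (C1) holds for active $w'$, and
$\alpha_{a+1}\ne0$ at $z_0$. Condition (C2) reduces to
$\tr(P_{a+1,w'}P_{a,w})\not\equiv0$, which holds for $w=w'$.

This trace vanishes for inactive $w$. If it also vanished for all active
$w\ne w'$, then $\nu_{a,w'}=\tr(P_{a+1,w'}B_a)$ would be affine in the
intensities of $k$. The same would then hold for every active eigenvalue. This
contradicts the pole found in (a) with root $k$.

So the group exchanges $(a,w)$ with $(a+1,w)$ for every active $w$, and with
$(a+1,w')$ for some active pair $w\ne w'$. Taking all $B_a$ equal shows that it
also permutes the active $w$ arbitrarily, simultaneously on all levels. The
conjugates of these transpositions connect all active states, which proves (b).
\end{proof}

We use the lemma mainly as follows. If $\sum_\lambda u_\lambda\lambda$ is
constant, with rational $u_\lambda$, and the group contains the transposition of
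$\lambda$ and $\lambda'$, then $(u_\lambda-u_{\lambda'})(\lambda-\lambda')=0$.
Hence $u_\lambda=u_{\lambda'}$. The labels $x$ are carried to any other parameter
value along a fixed path.

\subsection{Consequences of a competing explanation}\label{app:ax}

We need the following case of Theorem 3 of Ax (1971). Papas (2019) gives related
versions for the matrix exponential.

\begin{theo} \emph{Ax's theorem.}\label{th:ax}
Let $\gamma_1,\ldots,\gamma_g$, $g\ge1$, be holomorphic functions on a polydisc
that are linearly independent over $\mathbb Q$ modulo constants. Then
$\C(\gamma_1,\ldots,\gamma_g,e^{\gamma_1},\ldots,e^{\gamma_g})$ has transcendence
degree at least $g+1$ over $\C$.
\end{theo}

Suppose that the conclusion about $Q'$ in Theorem \ref{th:full} or
\ref{th:hidden} fails on a set of $\theta$ that is not null. There are finitely
many graphs and state spaces for the competitor, so we may fix them. Let
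$\theta'$ list its intensities. Consider all real $(\theta,\theta',p_0',\rho)$
such that $p_0'$ lies in the Zariski closure of $\calp$, the conclusion about
$Q'$ fails, and
\begin{equation}\label{same}
p_0e^{Q}\Pi=\rho\,p_0'e^{Q'}\Pi .
\end{equation}
They form an open subset of a real analytic set, and hence a countable union of
analytic manifolds. By Sard's theorem, one of these projects submersively to
$\theta$ at some point. Thus $\theta',p_0',\rho$ can be chosen as analytic
functions of $\theta$ on an open set. Extend them to complex $\theta$, and
restrict to a polydisc on which the eigenvalues $\lambda$ of $Q$ and the distinct
eigenvalues $\mu$ of $Q'$ are holomorphic.

Let $K$ be the algebraic closure of $\C(\theta,\theta',p_0',\rho)$, taken in an
algebraic closure of the field of meromorphic functions. Let $c+1$ bound its
transcendence degree. A sparse process has at most $nm^{d+2}$ parameters, so we
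can take
\[
c=3nm^{d+2}\ \text{ for Theorem \ref{th:full}},\qquad
c=O(n)\ \text{ for Theorem \ref{th:hidden}}.
\]
From now on all linear algebra is over $K$. The coordinates of $\theta$ are
algebraically independent, so the generic statements of Lemmas \ref{lem:comm} and
\ref{lem:span} hold. We shall reach a contradiction by showing that $Q'$ does
satisfy the conclusion over $K$.

Let $\Gamma$ be the additive group generated by all $\lambda$ and $\mu$, modulo
constants. Let $P'_\mu$ be the spectral projectors of $Q'$. For
$h\in\Hom(\Gamma,K)$ put
\[
h(Q)=\sum_\lambda h(\lambda)P_\lambda,\qquad h(Q')=\sum_\mu h(\mu)P'_\mu .
\]
Note that $h(Q')$ commutes with $Q'$.

\begin{lemm} \emph{Compatible sequences.}\label{lem:contact}
There are row vectors $p,p'$ over $K$, with $pP_\lambda\ne0$ for all $\lambda$,
and a collection of finite sequences in $\Hom(\Gamma,K)$, called
\emph{compatible}, with the following properties.
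\begin{itemize}
\item[(a)] The empty sequence is compatible, and so is every subsequence of a
compatible sequence.
\item[(b)] The $h$ that extend a given compatible sequence of length $j$ form a
subspace of codimension at most $2^jc$.
\item[(c)] Every compatible sequence $(h_1,\ldots,h_j)$ satisfies
\[
p\,h_1(Q)\cdots h_j(Q)\,\Pi=p'\,h_1(Q')\cdots h_j(Q')\,\Pi .
\]
\end{itemize}
\end{lemm}

\begin{proof}
Choose $\gamma_1,\ldots,\gamma_g\in K$ representing a basis of $\Gamma$. Let
$W\subset(K^*)^g$ be the variety defined by all Laurent polynomials over $K$ that
vanish at $(e^{\gamma_1},\ldots,e^{\gamma_g})$. By Theorem \ref{th:ax},
\[
\dim W\ge(g+1)-(c+1)=g-c .
\]
Every eigenvalue $\lambda$ is an integer combination of the $\gamma_i$ plus a
constant. Let $\chi_\lambda(t)$ be the Laurent monomial with these integers as
exponents, and define $\chi_\mu$ in the same way. By spectral decomposition,
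(\ref{same}) says that $p(t)\Pi=p'(t)\Pi$ on $W$, where
\[
p(t)=\sum_\lambda\chi_\lambda(t)\,v_\lambda,\qquad
p'(t)=\sum_\mu\chi_\mu(t)\,v'_\mu .
\]
Here $v_\lambda$ is a non--zero constant multiple of $p_0P_\lambda$, and
$v'_\mu=v'_\mu P'_\mu$. The vectors $v'_\mu$ are defined over $K$ even if $Q'$ is
not diagonalisable, because the exponential of a nilpotent matrix is a polynomial
in it.

Fix a smooth point $t^0\in W$, and put $p=p(t^0)$, $p'=p'(t^0)$. In the local
ring at $t^0$, the ideal of $W$ has at most $c$ generators $F_i$. The derivations
$\partial_h=\sum_l h(\gamma_l)\,t_l\,\partial/\partial t_l$ commute, and
\[
\partial_hp(t)=p(t)h(Q),\qquad \partial_hp'(t)=p'(t)h(Q').
\]
Call $(h_1,\ldots,h_j)$ compatible if $\prod_{l\in J}\partial_{h_l}F_i$ vanishes
at $t^0$ for all $i$ and all $J\subset\{1,\ldots,j\}$. Then (a) is clear, and an
extension $h$ must satisfy at most $2^jc$ linear conditions. Each entry of
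$p(t)\Pi-p'(t)\Pi$ has the form $\sum_iG_iF_i$, so (c) follows from Leibniz's
rule.
\end{proof}

\subsection{Proof of Theorem \ref{th:full}}\label{app:full}

Here $\Pi=I$ and $p=p'$. Group the eigenvalues $\lambda_x$ into classes according
to $x_{V\setminus o}$, with $o$ as in Lemma \ref{lem:mono}(a). Call a class
\emph{regular} if $x_{V\setminus o}\ne0$. Let $Z\subset K^N$ consist of the
vectors that sum to zero on each regular class and vanish on the remaining class.
Fix $u\in Z$ that equals $(1,-1,0,\ldots,0)$ on each regular class. Products of
such vectors are taken entrywise.

By Lemma \ref{lem:mono}(a), the coefficients of any rational relation among the
$\lambda$ in $\Gamma$ are constant on regular classes. So every vector in $Z$
equals $(h(\lambda))_\lambda$ for some $h$. If $h$ is confined to a subspace of
codimension $e$, the attainable vectors in $Z$ form a subspace $Z'$ of
codimension at most $e$. As $Z$ has a basis of vectors supported on single
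classes, we obtain the following.
\begin{itemize}
\item[$(*)$] There is a set of at most $e$ classes such that every vector in $Z$
can be moved into $Z'$ by changing it on these classes only.
\end{itemize}

\noindent\emph{Step 1: if $(h)$ is compatible, then}
\begin{equation}\label{low}
\rk\{h(Q)-h(Q')\}\le m+10c .
\end{equation}
By $(*)$, there is a compatible $(h,h_0)$ such that $u_0=(h_0(\lambda))_\lambda$
lies in $Z$ and agrees with $u$ outside at most $2c$ classes. Let $Z'\subset Z$
be the space attained by the extensions of $(h,h_0)$. It has codimension at most
$4c$.

On a class where $u_0=u$, the vector $u_0u$ has non--zero sum. Hence $Z+u_0Z$ has
dimension at least $N-m-2c$, and $Z'+u_0Z'$ has dimension at least $N-m-10c$. The
vectors $pP_\lambda$ form a basis. So, as $h'$ runs through the extensions of
$(h,h_0)$, the vectors $p\,h'(Q)$ and $p\,h_0(Q)h'(Q)$ span a space of at least
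this dimension. By Lemma \ref{lem:contact}(c), applied with and without $h$, each
such vector $v$ satisfies $v\,h(Q)=v\,h(Q')$. This proves (\ref{low}).

\medskip\noindent\emph{Step 2: $Q$ and $Q'$ commute.}
On a regular class, any vector with sum $\xi$ is a zero--sum vector plus
$u\cdot(\xi u/2)$. By $(*)$ there are therefore $h_1,h_2,h_3$, each compatible on
its own, such that
\[
\lambda=h_1(\lambda)+h_2(\lambda)h_3(\lambda)
\]
outside at most $c+1$ classes. Using (\ref{low}) three times gives
\[
\rk\{Q-h_1(Q')-h_2(Q')h_3(Q')\}\le m(c+1)+3(m+10c).
\]
The subtracted matrix commutes with $Q'$. Since $m\ge2$ and $c\ge8$, it follows
that
\[
\rk[Q,Q']\le 2mc+8m+60c\le33mc=99\,nm^{d+3}<N/m^{2d+1},
\]
by (\ref{size}). But $[Q,Q']$ is $(2d+1)$--local, because terms acting on
disjoint sets commute. Lemma \ref{lem:rank} gives $[Q,Q']=0$, and Lemma
\ref{lem:comm} gives $Q'=sQ+\beta I$ with $s,\beta\in K$.

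\medskip\noindent\emph{Step 3: $s=1$.}
Now $h(Q')=\sum_\lambda h(s\lambda+\beta)P_\lambda$. By (\ref{low}), every
compatible $h$ annihilates all but $m+10c$ of the elements
$(1-s)\lambda-\beta$ of $\Gamma$. A generic compatible $h$ annihilates only those
that all compatible $h$ annihilate, and these lie in a subgroup of rank at most
$c$.

Thus at least $J=N/m-1-m-10c$ regular classes contain a pair
$\lambda\ne\lambda'$ with $(1-s)(\lambda-\lambda')$ in this subgroup. Differences
$\lambda-\lambda'$ taken from distinct regular classes are linearly independent
over $\mathbb Q$. If $s\ne1$, so are their multiples by $1-s$, and these span a
group of rank at least $J-1$ modulo constants. Then $J\le c+1$, which contradicts
(\ref{size}).

Hence $Q'=Q+\beta I$, which is the contradiction sought in Appendix
\ref{app:ax}. This proves the statement about $Q'$. As $e^Q$ is invertible, equal
cross--sections then give $p_0'=p_0$. \hfill$\Box$

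\subsection{Proof of Theorem \ref{th:hidden}}\label{app:hidden}

All implied constants depend only on $d,m,\ell$, and $n$ is large. We write
$R\approx R'$ if $\rk(R-R')=O(n)$. This relation is preserved by a bounded number
of sums and products.

By Lemma \ref{lem:mono}(b), the rational relations among the $\lambda$ in
$\Gamma$ form a space of dimension at most $|S_H|+1$. A subspace of
$\Hom(\Gamma,K)$ of codimension $O(n)$ therefore attains a subspace of $K^N$ of
codimension $O(n)$. This has the following consequence.
\begin{itemize}
\item[$(**)$] For every $D=\sum_\lambda D_\lambda P_\lambda$, such a subspace
contains an $h$ with $h(Q)\approx D$.
\end{itemize}

\noindent\emph{Step 1: an approximate similarity.}
This step follows the uniqueness argument for minimal realisations of linear
systems, with errors of small rank. By $(**)$, choose a compatible sequence
$(g_1,\ldots,g_L)$ with $g_i(Q)\approx Q$. Let $\mathcal H$ be its space of
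extensions. Put
\[
U=\big(\Pi,\ g_1(Q)\Pi,\ \ldots,\ g_1(Q)\cdots g_L(Q)\Pi\big),
\]
and define $U'$ in the same way from $Q'$. By Lemma \ref{lem:span}(b),
$\rk U\ge N-O(n)$. For $h\in\mathcal H$ we have $p\,h(Q)U=p'h(Q')U'$. So the row
spaces of $U$ and $U'$ share a subspace of dimension $N-O(n)$.

The number of states of the competitor therefore lies between $N-O(n)$ and $N$.
It is a multiple of $|S_O|\ge2^{n-\ell}$, as is $N$, so it equals $N$. Matching
preimages of a basis of the shared subspace gives an invertible $\Phi$ with
$U'\approx\Phi U$.

Fix $h_0\in\mathcal H$. For each $h$ extending $(g_1,\ldots,g_L,h_0)$, the vectors
$v=p\,h(Q)$ and $v'=p'h(Q')$ satisfy
\[
vU=v'U',\qquad v\,h_0(Q)U=v'h_0(Q')U'.
\]
By imposing $O(n)$ further linear conditions on $h$ we ensure first that
$v'U'=v'\Phi U$, and then that $v=v'\Phi$. The resulting $v'$ still fill a
subspace of codimension $O(n)$. Hence
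$\Phi h_0(Q)U\approx h_0(Q')U'\approx h_0(Q')\Phi U$. Since
$\rk U\ge N-O(n)$, and the first block of $U$ and of $U'$ is $\Pi$, we have
\begin{equation}\label{inter}
\Phi\Pi\approx\Pi,\qquad \Phi h(Q)\approx h(Q')\Phi\quad(h\in\mathcal H).
\end{equation}

Put $M=\Phi^{-1}Q'\Phi$. By (\ref{inter}) and $(**)$, $[M,D]\approx0$ uniformly
over all $D$ that are diagonal in the eigenbasis of $Q$. Write $M$ in this basis
and take $D$ with entries $0$ and $1$. Then every submatrix of $M$ with disjoint
row and column sets has rank $O(n)$. Choose a largest non--singular one,
$M_{JJ'}$. By maximality,
\[
M_{ij}=M_{iJ'}(M_{JJ'})^{-1}M_{Jj}\qquad
\text{for all } i\ne j \text{ outside } J\cup J'.
\]
Consequently
\begin{equation}\label{diag}
M\approx\sum_\lambda M_\lambda P_\lambda\qquad\text{for some }M_\lambda\in K .
\end{equation}

From now on, identify the joint hidden states of the two processes by any
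bijection, and treat them as a single coordinate. Lemma \ref{lem:rank} turns
approximate identities into exact ones:
\begin{equation}\label{exact}
R\ \text{is $O(1)$--local},\quad |V\setminus A|=O(1),\quad R\Pi_A\approx0
\quad\Longrightarrow\quad R\Pi_A=0 .
\end{equation}
Indeed, $R\Pi_A\Pi_A^\top$ is $O(1)$--local and has the same rank as $R\Pi_A$.

\medskip\noindent\emph{Step 2: the intensities far from the hidden components.}
Form the undirected union of the two local independence graphs. Let $O_j$ be the
set of observed nodes at distance greater than $j$ from all hidden nodes. Then
$O_0=O$, and $|V\setminus O_j|=O(1)$ for bounded $j$. For $j\ge1$, both $Q$ and
$Q'$ map functions of $x_{O_j}$ to functions of $x_{O_{j-1}}$. So (\ref{inter})
gives
\begin{equation}\label{far}
M\Pi_{O_1}\approx Q'\Pi_{O_1}.
\end{equation}
Together with $[M,Q]\approx0$ and (\ref{exact}), this yields
$[Q,Q']\Pi_{O_2}=0$.

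The entries of $[Q,Q']$ that change more than two coordinates vanish. So do those
that change two non--adjacent coordinates. No node of $O_3$ is adjacent to a node
outside $O_2$. It follows that $[Q,Q'](x,y)=0$ whenever $x\ne y$ differ only
within $O_3$.

As degrees are bounded, the subgraph of $G$ on $O_3$ has $O(1)$ connected
components. Let $A$ be the largest, so that $|A|$ is at least a constant multiple
of $n$. By Lemma \ref{lem:comm}, the intensities of all $k\in A$ satisfy
$q'_k=s\,q_k$, where $s$ is a function of $x_{V\setminus A}$. A coordinate on
which $s$ depends would be a parent of every $k\in A$ in one of the two graphs.
Since $|A|>2d$, the function $s$ is constant. By (\ref{far}),
$(M-sQ)\Pi_A\approx0$.

By (\ref{diag}), the vectors $p_0P_\lambda\Pi_A$ with $M_\lambda\ne s\lambda$
therefore span a space of dimension $O(n)$. On the other hand, the vectors
$p_0P_{\lambda_x}\Pi_A$ with $x_O\ne0$ span a space of dimension at least
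$|S_A|-|S_H|$, which is exponential in $n$. By Lemma \ref{lem:mono}(b), analytic
continuation permutes them arbitrarily. So any $|S_A|-|S_H|$ of them are
independent. It follows that $M_\lambda\ne s\lambda$ for only $O(n)$ eigenvalues,
that is, $M\approx sQ$.

If $s=0$, then $Q'=0$ by (\ref{exact}). Then (\ref{inter}) gives $h(Q)\approx0$
for all $h\in\mathcal H$, contrary to $(**)$. So we may put $\bar Q=Q'/s$. By
(\ref{far}) and (\ref{exact}),
\begin{equation}\label{conj}
\Phi Q\approx\bar Q\Phi,\qquad (Q-\bar Q)\Pi_{O_1}=0 .
\end{equation}
Thus the components in $O_1$ have the same intensities in $Q$ and $\bar Q$, and
$Q-\bar Q$ acts only on coordinates outside $O_2$.

\medskip\noindent\emph{Step 3: for every observed $k$ and every function $f$ of
$x_k$,}
\begin{equation}\label{mult}
\Phi f\approx f\Phi .
\end{equation}
First let $k\in O_{2L}$. Put $f_0=f$ and $f_{i+1}=[f_i,Q]$. Then $f_i$ acts only
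on coordinates in $O_{2L-2i}$. So $f_0,\ldots,f_L$ act only on observed
coordinates, and are unchanged when $Q$ is replaced by $\bar Q$. For $j\le L$,
(\ref{inter}) and (\ref{conj}) give
\[
\Phi fQ^j\Pi=\sum_i\binom ji\Phi Q^{j-i}f_i\Pi
\approx\sum_i\binom ji\bar Q^{j-i}f_i\Pi
=f\bar Q^j\Pi\approx f\Phi Q^j\Pi .
\]
Now (\ref{mult}) follows from Lemma \ref{lem:span}(b).

Next we pass from a node to its parents, in the spirit of the propagation
argument of Burgarth and Maruyama (2009). Suppose that (\ref{mult}) holds for
$k$. Let $E_a$ be the indicator of $x_k=a$, and let $b$ be a neighbour of $a$.
The matrix $E_aQE_bQE_a$ is diagonal. It vanishes unless $x_k=a$, where its
entries are
\[
q_k(a,b\mid x_{\pa(k)})\,q_k(b,a\mid x_{\pa(k)}).
\]
These are non--zero, and distinct for distinct $x_{\pa(k)}$. Hence every function
$f$ of $x_{\pa(k)}$ is a sum over $a$ of polynomials of bounded degree in these
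matrices. The matrices $E_a\bar QE_b\bar QE_a$ are diagonal too. By (\ref{conj})
and (\ref{mult}),
\begin{equation}\label{parent}
\Phi f\approx f'\Phi\qquad
\text{for a function $f'$ of $O(1)$ coordinates.}
\end{equation}
If $f$ depends only on an observed parent, multiplying by $\Pi$ gives
$(f-f')\Pi\approx0$, and so $f'=f$ by (\ref{exact}). Thus (\ref{mult}) passes to
the observed parents of $k$. By strong connectivity, every observed node has a
directed path of bounded length within $O$ to $O_{2L}$. This proves (\ref{mult})
for all $k\in O$.

\medskip\noindent\emph{Step 4: the hidden states.}
Every hidden component has an observed child, so (\ref{parent}) applies to
functions of any one of them. Let $E_\eta$ be the indicator of $x_H=\eta$. Taking
products gives functions $F_\eta$ of $O(1)$ coordinates with
$\Phi E_\eta\approx F_\eta\Phi$. By (\ref{exact}), the $F_\eta$ are orthogonal
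idempotents with sum $I$. They are therefore the indicators of a partition of
$S$.

Put $\psi(x)=(x_O,\eta)$ when $F_\eta(x)=1$, and let
$\Psi(x,y)=\mathbf 1\{y=\psi(x)\}$. Then
\[
\Phi E_\eta\Pi\approx F_\eta\Pi=\Psi E_\eta\Pi .
\]
The columns of the $E_\eta\Pi$ span all functions, so $\Phi\approx\Psi$. The
matrix $\Psi$ acts on $O(1)$ coordinates and has rank $N-O(n)$, so it is
invertible. By (\ref{conj}) and (\ref{exact}), $\bar Q\Psi=\Psi Q$. That is,
$\psi$ is a bijection and $\bar Q(x,y)=Q(\psi x,\psi y)$.

A move of an observed component under $Q$ corresponds under $\psi^{-1}$ to a move
of $\bar Q$ that changes this component. Such a move leaves the hidden state
fixed. These moves connect $S_O$, so $\psi(x_O,\eta)=(x_O,\sigma\eta)$ for a
single bijection $\sigma$.

It remains to show that $s=1$. We have $Q'=s\Psi Q\Psi^{-1}$ and
$\Phi\approx\Psi$. By (\ref{inter}), every $h\in\mathcal H$ annihilates all but
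$O(n)$ of the elements $(1-s)\lambda$. As in Step 3 of Appendix \ref{app:full},
all but $O(n)$ of them then lie in a subgroup of $\Gamma$ of rank $O(n)$. If
$s\ne1$, they span a group of rank $N-O(n)$, which is impossible. Hence
$Q'=\Psi Q\Psi^{-1}$, which is the contradiction sought in Appendix
\ref{app:ax}. \hfill$\Box$

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Aalen, O. O. (1987). Dynamic modelling and causality. \emph{Scand. Actuar. J.},
177--190.

Aalen, O. O., R{\o}ysland, K., Gran, J. M., Kouyos, R. and Lange, T. (2016). Can
we believe the DAGs? A comment on the relationship between causal DAGs and
mechanisms. \emph{Stat. Methods Med. Res.} 25, 2294--2314.

Ax, J. (1971). On Schanuel's conjectures. \emph{Ann. of Math.} 93, 252--268.

Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets.
\emph{Publ. Math. IH\'ES} 67, 5--42.

Blevins, J. R. (2017). Identifying restrictions for finite parameter continuous
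time models with discrete time data. \emph{Econometric Theory} 33, 739--754.

Blevins, J. R. (2025). Identification and estimation of continuous-time dynamic
discrete choice games. arXiv:2511.02701.

Burgarth, D. and Maruyama, K. (2009). Indirect Hamiltonian identification through
a small gateway. \emph{New J. Phys.} 11, 103019.

Cedillo Vayson de Pradenne, C., Cotler, J. and Huang, H.-Y. (2026). Learning
Hamiltonians at long times. arXiv:2606.05690.

Dettling, P., Homs, R., Am\'endola, C., Drton, M. and Hansen, N. R. (2023).
Identifiability in continuous Lyapunov models. \emph{SIAM J. Matrix Anal. Appl.}
44, 1799--1821.

Didelez, V. (2007). Graphical models for composable finite Markov processes.
\emph{Scand. J. Statist.} 34, 169--185.

Didelez, V. (2008). Graphical models for marked point processes based on local
independence. \emph{J. R. Statist. Soc. B} 70, 245--264.

Gotovos, A., Burkholz, R., Quackenbush, J. and Jegelka, S. (2021). Scaling up
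continuous-time Markov chains helps resolve underspecification. arXiv:2107.02911.

Guan, V., Janssen, J., Rahmani, H., Warren, A., Zhang, S., Robeva, E. and
Schiebinger, G. (2024). Identifying drift, diffusion, and causal structure from
temporal snapshots. arXiv:2410.22729.

Nodelman, U., Shelton, C. R. and Koller, D. (2002). Continuous time Bayesian
networks. \emph{Proc. 18th Conf. Uncertainty in Artificial Intelligence}.

Nodelman, U., Shelton, C. R. and Koller, D. (2003). Learning continuous time
Bayesian networks. \emph{Proc. 19th Conf. Uncertainty in Artificial
Intelligence}.

Papas, G. (2019). Ax--Schanuel for $GL_n$. arXiv:1905.04364.

Recke, C. O. and Hansen, N. R. (2026). Identifiability and estimation in
continuous Lyapunov models. arXiv:2603.17142.

Schwank, R. and Drton, M. (2026). Non-parametric recovery of causal diffusion
mechanisms from steady-state observations. arXiv:2606.30467.

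Schweder, T. (1970). Composable Markov processes. \emph{J. Appl. Probab.} 7,
400--410.

Singer, B. and Spilerman, S. (1976). The representation of social processes by
Markov models. \emph{Amer. J. Sociol.} 82, 1--54.

\endgroup
\end{document}
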